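\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\bf Minimax regret of contextual bandits\\ with sparse additive rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic contextual bandits whose mean rewards are sparse additive functions of $d$ features, with components of Sobolev smoothness $s>1/2$, under a margin condition with exponent $\alpha\in[0,1]$. The upper and lower regret bounds known for this model have different exponents. We prove that if the number of active features is fixed and at least $\lfloor\alpha s\rfloor+2$, then the minimax regret over $T$ rounds is $T^{\frac{s+1}{(2+\alpha)s+1}}$, up to factors logarithmic in $T$ and $d$. No condition on the shape of the decision regions is needed. We also find the minimax exponent when the reward of each arm can be identified from its own decision region, and attain it adaptively to smoothness, sparsity and margin. Both policies run in polynomial time. They use a bias-corrected sparse group Lasso estimator of the orthonormal series coefficients of the additive components.
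\end{abstract}

\section{Introduction} \label{sec:intro}
Consider a contextual bandit with $K\ge2$ arms. In round $t=1,\ldots,T$ one observes a random feature vector $\bX_t\in[0,1]^d$, chooses an arm $\pi_t$, and receives a noisy reward with mean $f_{\pi_t}(\bX_t)$. Let $\Delta_k(\bx)=\max_lf_l(\bx)-f_k(\bx)$ be the gap of arm $k$. A policy $\pi$ is judged by its regret
$$
\Reg_T(\pi)=\mE\sum_{t=1}^T\Delta_{\pi_t}(\bX_t).
$$
Decisions are hardest where the gaps are small. Denote by $\Delta(\bx)$ the smallest positive gap at $\bx$, with $\Delta(\bx)=\infty$ if all arms tie. The standard margin condition is
\begin{equation}\label{eq:margin}
P(\Delta(\bX)\le h)\le C_0h^\alpha\quad\text{for all }h>0.
\end{equation}
We take $0\le\alpha\le1$. The value $\alpha=0$ imposes nothing, and $\alpha=1$ corresponds to smooth rewards that cross transversally.

For linear rewards, logarithmic regret is possible when $\alpha=1$ and the reward of each arm can be estimated from the region where that arm is clearly the best \cite{gz13}. The Lasso extends this to large $d$ \cite{bb20}. For H\"older rewards of smoothness $s\le1$ the minimax regret is of order $T^{1-\frac{s(1+\alpha)}{2s+d}}$ \cite{rz10,pr13}, and \cite{hkm22} extended this rate to $s>1$ for regular decision regions. Such bounds are nearly linear in $T$ unless $d$ is small.

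In regression, the usual compromise between these two models is the sparse additive model (SpAM)
\begin{equation}\label{eq:spam}
f_k(\bx)=\sum_{j\in\cJ}g_{kj}(x_j),\qquad|\cJ|\le d_0,
\end{equation}
with an unknown set $\cJ$ of active features. It can be estimated at the univariate rate, plus a selection cost logarithmic in $d$ \cite{s85,rwy12}. The bandit version is less well understood. The reduction of bandits to regression in \cite{sx22} leads to the exponent $\frac{s+1}{2s+1}$ and makes no use of the margin. The closest work to ours is by Wang, Zhang and Zhang \cite{wzz25}. For Sobolev components with $s>3/2$ they obtained, up to logarithms of $T$, the regret bound
\begin{equation}\label{eq:wzz}
T^{1-\frac{(2s-1)(1+\alpha)}{4s+2}}\ln d.
\end{equation}
Their analysis uses a geometric regularity property of the sets on which the arms are sampled. They also proved a lower bound, whose gap from (\ref{eq:wzz}) vanishes as $s$ grows. To our knowledge, the minimax exponent for finite $s$ and $\alpha>0$ has remained open.

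Our pilot estimator follows an idea that Abramovich \cite{a22} used for classification. Expand the components in an orthonormal basis and arrange the coefficients in a matrix with one row per feature. Sparsity leaves few nonzero rows, and smoothness makes each of them approximately sparse. The sparse group Lasso of \cite{sfht13} then estimates the matrix with tuning parameters that depend on neither property. The same double sparsity appears in our pointwise guarantees. Sparsity within the rows makes the estimator accurate in the entrywise $l_1$-norm. Its bias can therefore be removed on regions of arbitrary shape, including those on which restricted eigenvalue conditions fail. Sparsity of the rows keeps these regions dependent on at most $d_0$ features.

In this paper we determine the minimax exponent with and without a condition on the decision regions. Without one, the minimax regret is, up to logarithms,
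\begin{equation}\label{eq:rate1}
T^{\frac{s+1}{(2+\alpha)s+1}}=T^{1-\frac{s(1+\alpha)}{(2+\alpha)s+1}}.
\end{equation}
This is smaller than (\ref{eq:wzz}) when $\alpha s(2s-1)<2s+1$. When the reverse inequality holds, our lower bound shows that no policy can attain (\ref{eq:wzz}) without further assumptions. Under an additive analogue of the condition of \cite{gz13,bb20}, which we call coverage, the minimax regret is, up to logarithms,
\begin{equation}\label{eq:rate2}
T^{1-\frac{2s(1+\alpha)}{4s+2+\bar\alpha}},\qquad\bar\alpha=\min\Big(\alpha,\frac2{2s-1}\Big).
\end{equation}
This is polynomially smaller than (\ref{eq:wzz}) for all $s$ and $\alpha$, and it is attained adaptively.

Several of our tools come from elsewhere. The bias correction is that of \cite{zz14,jm14}; see \cite{gmw21} for debiasing in additive models. Elimination over dyadic accuracy levels goes back to \cite{a02} and was combined with kernel ridge regression in \cite{v13}. Repeated halving by leverage scores resembles a device of \cite{c15}. The adaptive choice of resolution follows \cite{l90,gn97}, and the lower bounds use the hypercube scheme of \cite{at07,rz10}.

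Section \ref{sec:policies} defines the model and the two policies. Section \ref{sec:minimax} states the upper and lower bounds, and Section \ref{sec:examples} illustrates them. The proofs are collected in the Appendix.

\section{SpAM policies} \label{sec:policies}
Let $(\bX_t,Y_{t1},\ldots,Y_{tK})$ be i.i.d., and suppose that only $\bX_t$ and $Y_{t\pi_t}$ are observed. Given $\bX_t$, each error $Y_{tk}-f_k(\bX_t)$ is centred and sub-Gaussian with variance proxy one. Fix $s>1/2$ and $\alpha\in[0,1]$. Let $\cG(d_0,s,\alpha)$ be the set of problems such that
\begin{enumerate}
\item the rewards have the form (\ref{eq:spam}), with $|f_k|\le1$ and $\|g_{kj}\|_{H^s[0,1]}\le Q$;
\item the law $\mP_X$ of $\bX$ has a density $p$ with $0<p_{\min}\le p\le p_{\max}$ on $[0,1]^d$;
\item the margin condition (\ref{eq:margin}) holds.
\end{enumerate}
The quantities $K,Q,C_0,p_{\min},p_{\max}$ are treated as constants. We write $\Lambda=\ln(dT)$. The tuning constants $C_1,\ldots,C_4$ below are chosen large enough, in this order.

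\paragraph{The basis.}
We use an orthonormal basis $\psi_0=1,\psi_1,\psi_2,\ldots$ of $L_2[0,1]$ with
\begin{equation}\label{eq:basis}
|\psi_\ell|\le C_\psi,\qquad|\psi_\ell'|\le C_\psi\ell,\qquad\sum_{\ell\ge1}\ell^{2s}\langle g,\psi_\ell\rangle^2\le C\|g\|_{H^s}^2.
\end{equation}
To construct one, take the wavelet basis on the interval of \cite{cdv93}, with regularity exceeding $\max(s,1)$. Choose a basis of the coarsest scaling space that starts with the constant function. Then rotate the $2^h$ wavelets of each level $h$ by a normalized Hadamard matrix, as in \cite{c68}. The first two bounds hold because only boundedly many wavelets of one level overlap. The third is the wavelet characterization of $H^s$, which is unaffected by rotations within levels.

Put $L=T^4$. Let $\Psi(\bx)$ be the vector with entries $1$ and $\psi_\ell(x_j)$, $j\le d$, $1\le\ell\le L$, and let $\beta_k$ be the corresponding vector of coefficients of $f_k$. We regard the entries with a given $j$ as row $j$, and the intercept as row $0$.

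\paragraph{The sparse group Lasso pilot.}
Both policies spend the first $T_0$ rounds playing each arm $n=T_0/K$ times. From the observations $(\bX_i,Y_i)$ on arm $k$ they compute the squared-loss version of the estimator in \cite{a22}:
\begin{equation}\label{eq:sgl}
\widetilde\beta_k=\arg\min_\beta\Big\{\frac1n\sum_{i=1}^n(Y_i-\Psi(\bX_i)^\top\beta)^2+\kappa\sum_{j=0}^d|\beta_{j\cdot}|_2+\kappa|\beta|_1\Big\},\qquad\kappa=C_1\sqrt{\frac\Lambda n}.
\end{equation}

\paragraph{Bias correction.}
Now let $(\bX_i,Y_i)$, $i\le n$, be a later sample from arm $k$. Given a vector $a$ and a number $\sigma>0$, let $v\in\mathbb R^n$ have the smallest Euclidean norm subject to
\begin{equation}\label{eq:balance}
\Big|\frac1n\sum_{i=1}^nv_i\Psi(\bX_i)-a\Big|_\infty\le C_2\sigma\sqrt{\frac\Lambda n},
\end{equation}
with $v=0$ if there is no solution. We estimate $a^\top\beta_k$ by
$$
z(a,\sigma)=a^\top\widetilde\beta_k+\frac1n\sum_{i=1}^nv_i\big(Y_i-\Psi(\bX_i)^\top\widetilde\beta_k\big).
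$$

The main example is a partial sum of one component. Suppressing the index $k$, write
$$
g_{j,D}(u)=\sum_{1\le\ell\le D}\beta_{j\ell}\psi_\ell(u),\qquad1\le D\le T.
$$
For $u\in\{0,T^{-2},2T^{-2},\ldots,1\}$, let $z_{j,D}(u)$ be the above estimator of $g_{j,D}(u)$ with $\sigma^2=C_\psi^2D/\nu$. Here $\nu\in(0,1]$ is a design constant specified for each policy. Extend $z_{j,D}$ to $[0,1]$ by rounding $u$ to the grid, and set
$$
\eta_D=C_3\sqrt{\frac{D\Lambda}{\nu n}}.
$$

\paragraph{The elimination policy $\pi_E$.}
Take $\nu=p_{\min}/p_{\max}$ and define
$$
\epsilon=T^{-\frac s{(2+\alpha)s+1}},\qquad R=T\epsilon^{1+\alpha}=\epsilon^{-1-1/s},\qquad H=C_4d_0^2\Lambda,\qquad M=\lceil\log_2T\rceil,
$$
$$
\delta_r=2^{-r},\qquad n_r=\lceil HR/\delta_r\rceil,\qquad t_r=\lceil HR/\delta_r^{1+\alpha}\rceil.
$$
After the pilot, time is divided into epochs indexed by $\tau=1,2,4,\ldots$. Epoch $\tau$ consists of $KM^2$ slots of $\tau$ rounds each. Its levels $r=1,\ldots,r_\tau$ are those $r\ge1$ for which $\delta_r\ge\epsilon$ and $t_r\le\tau$. Possibly $r_\tau=0$.

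An epoch starts with the empty set $S$ of selected features and with the candidate arms $\cK_0(\bx)=\{1,\ldots,K\}$. For each level $r$ in turn and for each arm $k$, set $A=\{\bx:k\in\cK_{r-1}(\bx)\}$ and run $M$ slots of the following form.
\begin{enumerate}
\item {\em Sampling.} When the feature vector falls in $A$, play arm $k$ and record the observation, provided that the round is among the first $t_r$ of the slot or that fewer than $n_r$ observations have been recorded in the slot. Let $n$ be the final number of records. If $n<n_r$, skip steps 2--4. Otherwise put $D=n\delta_r^2/H$.

\item {\em Row selection.} Let $S^+=\{j\notin S:\sup_u|z_{j,D}(u)|>\eta_D\}$.

\item {\em Joint fit of the rows selected earlier.} Let $\Psi_S$ consist of row $0$ and the rows $j\in S$ of $\Psi$. Let $\Sigma$ be the mean of $\Psi_S\Psi_S^\top$ under the uniform law on $A$. Let $\Gamma$ be diagonal, with entry $(\ell/D)^{2s}$ at $(j,\ell)$ and $D^{-2s}$ at the intercept. Put $m=\mathrm{tr}\,\Sigma(\Sigma+\Gamma)^{-1}$ and
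$$
A^+=\{\bx\in A:\Psi_S(\bx)^\top(\Sigma+\Gamma)^{-1}\Psi_S(\bx)\le3m\}.
$$
For $\bx\in A^+$, let $a(\bx)$ be $\Sigma(\Sigma+\Gamma)^{-1}\Psi_S(\bx)$ padded with zeros, and define
$$
\widehat f_{kr}(\bx)=z\big(a(\bx),\sqrt{3m/\nu}\big)+\sum_{j\in S^+}z_{j,D}(x_j).
$$

\item {\em Update.} Replace $S$ by $S\cup S^+$ and $A$ by $A\setminus A^+$.
\end{enumerate}
After the $M$ slots, put $\widehat f_{kr}=0$ on what is left of $A$. When all arms have been treated, set
$$
\cK_r(\bx)=\Big\{k\in\cK_{r-1}(\bx):\widehat f_{kr}(\bx)\ge\max_{l\in\cK_{r-1}(\bx)}\widehat f_{lr}(\bx)-2\delta_r\Big\}.
$$
In every round whose observation is not recorded, including the rounds of unused slots, play the {\em default} arm. This is the lowest-numbered arm in the last candidate set of the previous epoch, or arm $1$ in the first epoch. By induction, the sets $A$ and the maps $\widehat f_{kr}$ and $\cK_r$ depend on $\bx$ only through the features in the current $S$.

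\paragraph{The greedy policy $\pi_G$.}
Here $\nu$ is the constant of Assumption \ref{as:cover} below. After the pilot, use epochs of lengths $T_0,2T_0,4T_0,\ldots$. Within an epoch, play the lowest-numbered arm that maximizes the current estimate $\widehat f_k(\bx)$. Initially $\widehat f_k=\Psi^\top\widetilde\beta_k$.

At the end of an epoch, recompute $\widehat f_k$ from the rounds of that epoch in which arm $k$ was played. For each $j$ and $u$, form the intervals
$$
I_D=[z_{j,D}(u)-2\eta_D,\;z_{j,D}(u)+2\eta_D],\qquad D=1,2,4,\ldots,\quad D\le T.
$$
Find the smallest $D$ for which $\bigcap_{D'\ge D}I_{D'}$ is nonempty, and let $\widehat g_j(u)$ be the point of this intersection closest to zero. The new estimate is $\widehat f_k(\bx)=z(a_0,\nu^{-1/2})+\sum_j\widehat g_j(x_j)$, where $a_0$ is the unit vector of the intercept.

\section{Minimaxity of the policies} \label{sec:minimax}
In the upper bounds we assume that $T\ge2$ and that the length of the pilot satisfies
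\begin{equation}\label{eq:T0}
T_0\ge C_*\,d_0^{\frac{4s+2}{2s-1}}\ln(dT)
\end{equation}
for a large enough constant $C_*$. No constant in this section depends on $T$, $d$ or $d_0$.

\subsection{Arbitrary decision regions}

\begin{theorem}\label{th:upper1}
Let $s>1/2$ and $0\le\alpha\le1$, and assume (\ref{eq:T0}). Then
$$
\sup_{\cG(d_0,s,\alpha)}\Reg_T(\pi_E)\le2T_0+C\,d_0^2\,\ln(dT)\,(\ln T)^4\;T^{\frac{s+1}{(2+\alpha)s+1}}.
$$
\end{theorem}

The next theorem shows that this exponent cannot be reduced.

\begin{theorem}\label{th:lower1}
Let $K=2$, $s>1/2$, $0\le\alpha\le1$ and $d\ge d_0\ge\lfloor\alpha s\rfloor+2$. For $\alpha=1$ it suffices that $d\ge d_0\ge2$. If $C_0$ is large enough in terms of $s,\alpha,Q$, then there is $c>0$ such that, for all large $T$,
$$
\inf_\pi\sup_{\cG(d_0,s,\alpha)}\Reg_T(\pi)\ge c\,T^{\frac{s+1}{(2+\alpha)s+1}}.
$$
The bound already holds for the uniform design, Gaussian noise, and problems in which each arm is the best by a fixed margin with a fixed positive probability.
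\end{theorem}

Both theorems extend to H\"older components of smoothness $s$, with one more factor $\ln T$ in the upper bound. Indeed, the tail bounds (\ref{eq:tails}) below remain true for such components, and the sum in (\ref{eq:basis}) restricted to $\ell\le L$ is $O(\ln T)$. The functions used in the lower bound lie in a H\"older ball.

This allows a comparison with the univariate regret $T^{1-\frac{s(1+\alpha)}{2s+1}}$ of \cite{rz10,pr13}. For $1/2<s\le1$ and $\alpha>0$, two active features already make the regret polynomially larger. The dimension reduction principle for additive regression \cite{s85} therefore fails for bandits. The decision region of an arm can be long in one feature and thin in the others, so that it supplies few observations about a component that matters along its whole length. The per-round rate in (\ref{eq:rate1}) is the one found in \cite{at07} for univariate classification when the design density is {\em not} bounded from below.

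The proof of Theorem \ref{th:upper1} does not require the estimates to be accurate everywhere. A uniform bound on the bias would cost half a derivative in $H^s$. We control the stochastic error pointwise and the bias only in $L_2$. The best arm may then be eliminated on a small set, but a first mistake at level $r$ costs only $O(\delta_r)$.

\subsection{Covering decision regions}

\begin{assumption}[coverage]\label{as:cover}
There are $h^*,\nu>0$ such that, for every arm $k$, the set $U_k=\{\bx:f_k(\bx)\ge\max_{l\ne k}f_l(\bx)+h^*\}$ satisfies
$$
\mE\big[g(\bX)^2I\{\bX\in U_k\}\big]\ge\nu\int_{[0,1]^d}g^2
$$
for every square integrable additive function $g$.
\end{assumption}

This is the additive counterpart of the eigenvalue conditions on the decision regions in \cite{gz13,bb20}. Let $\cG^*(d_0,s,\alpha)$ consist of the problems in $\cG(d_0,s,\alpha)$ that satisfy it. With $\bar\alpha$ as in (\ref{eq:rate2}), put
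$$
\zeta=\frac{2s(1+\alpha)}{4s+2+\bar\alpha}\in(0,1).
$$

\begin{theorem}\label{th:upper2}
Let $s>1/2$ and $0\le\alpha\le1$, and assume (\ref{eq:T0}). Then
$$
\sup_{\cG^*(d_0,s,\alpha)}\Reg_T(\pi_G)\le4T_0+C\,d_0^{1+\alpha}\,(\ln(dT))^\zeta\;T^{1-\zeta}.
$$
\end{theorem}

\begin{theorem}\label{th:lower2}
Let $K=2$, $s>1/2$, $0\le\alpha\le1$ and $d\ge d_0\ge\lfloor\alpha s\rfloor+6$. If $C_0$ is large enough and $h^*,\nu$ are small enough in terms of $s,\alpha,Q$, then there is $c>0$ such that, for all large $T$,
$$
\inf_\pi\sup_{\cG^*(d_0,s,\alpha)}\Reg_T(\pi)\ge c\,\frac{T^{1-\zeta}}{\ln T}.
$$
\end{theorem}

The rate has a phase transition at $\alpha=2/(2s-1)$. Below this value the hardest problems have many small bumps. Above it a single bump suffices, and the rate is governed by the sup-norm estimation error $T^{-(2s-1)/(4s)}$.

With $T_0=K\lceil\ln T\,\ln(dT)\rceil$, the policy $\pi_G$ uses none of $d_0,s,\alpha,Q,C_0,h^*$. For any fixed values of these parameters, (\ref{eq:T0}) holds once $T$ is large. Thus $\pi_G$ is adaptively minimax up to logarithms, for all $s$ below the regularity of the basis. For nonparametric bandits in general, adaptation to smoothness is impossible without some additional condition \cite{gmw22}.

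Some questions are not settled here. We do not claim that the powers of $d_0$ and of the logarithms are optimal. The policy $\pi_E$ needs to know $d_0$, $s$ and $\alpha$, and the lower bounds need the stated numbers of active features. We also do not claim that our assumptions follow from those of \cite{wzz25}, where the design may be supported on a proper subset of the cube and the geometric condition is different.

\section{Examples} \label{sec:examples}
Take two arms, the uniform design and a small constant $c>0$. If $f_2-f_1=c(x_1+x_2+x_3-3/2)$, then $\alpha=1$ and coverage holds. Whatever the value of one feature, the other two can make either arm clearly the best, and the argument in Section \ref{sec:pl2} applies.

If $f_2-f_1=g(x_1)-cx_2$, then again $\alpha=1$, for every $g$. Suppose that $g$ is close to zero on an interval. Above that interval, arm 2 can be optimal only in a thin strip along $x_2=0$, and coverage fails. Problems of this form give Theorem \ref{th:lower1} for $\alpha=1$.

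Table \ref{tab} evaluates the exponents for $s=2$.

\begin{table}[h]
\centering
\caption{Exponents of $T$ in the regret for $s=2$.}\label{tab}
\begin{tabular}{lccc}
\hline
 & $\alpha=0$ & $\alpha=1/2$ & $\alpha=1$\\
\hline
Upper bound (\ref{eq:wzz}), under the conditions of \cite{wzz25} & 0.700 & 0.550 & 0.400\\
Minimax, arbitrary decision regions & 0.600 & 0.500 & 0.429\\
Minimax, covering decision regions & 0.600 & 0.429 & 0.250\\
\hline
\end{tabular}
\end{table}

\appendix
\section{Appendix}
The letters $C$ and $c$ stand for positive constants that do not depend on $T,d,d_0$ and may change from line to line.

\subsection{Proofs of the upper bounds}
We first prove two lemmas that serve both policies. We may assume that $T$ exceeds any given constant and that $T_0\le T$, so that $d_0\le T$. Call an event {\em likely} if its conditional probability, given the data collected before the sample in question, is at least $1-(dT)^{-10}$. We use at most $CdT^4$ likely events, so they all hold outside an event of probability $CT^{-2}$.

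By (\ref{eq:basis}) and the Cauchy--Schwarz inequality, every active component satisfies
\begin{equation}\label{eq:tails}
\sum_{\ell>D}\beta_{j\ell}^2\le CD^{-2s},\qquad\sum_{\ell>D}|\beta_{j\ell}|\le CD^{1/2-s},\qquad D\ge1.
\end{equation}
Hence the truncation error $e_k=f_k-\Psi^\top\beta_k$ obeys $\mE e_k(\bX)^2\le Cd_0L^{-2s}\le CT^{-3}$. By Markov's inequality, outside an event of probability $CT^{-2}$,
\begin{equation}\label{eq:trunc}
\sum_{t=1}^Te_k(\bX_t)^2\le1\quad\text{for all }k.
\end{equation}

\begin{lemma}\label{lem:pilot}
Fix $\epsilon_0\in(0,1/4]$. If $C_*$ is large enough, then $\max_k|\widetilde\beta_k-\beta_k|_1\le\epsilon_0$ outside an event of probability $CT^{-2}$.
\end{lemma}

\begin{proof}
Drop the index $k$, and let $\widehat\Sigma$ be the empirical Gram matrix of $\Psi$. The entries of $\Psi$ are bounded. Hoeffding's inequality, the sub-Gaussian tail bound and (\ref{eq:trunc}) therefore give, with the stated probability,
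$$
\Big|\frac1n\sum_i(Y_i-\Psi(\bX_i)^\top\beta)\Psi(\bX_i)\Big|_\infty\le\frac\kappa4,\qquad|\widehat\Sigma-\mE\Psi\Psi^\top|_\infty\le\kappa,
$$
where both norms are entrywise.

Suppose that $|\widetilde\beta-\beta|_1>\epsilon_0$. Let $\beta+w$ be the point of the segment from $\beta$ to $\widetilde\beta$ with $|w|_1=\epsilon_0$. By convexity, the criterion (\ref{eq:sgl}) is no larger at $\beta+w$ than at $\beta$. Let $W$ consist of the intercept and the indices $(j,\ell)$ with $j\in\cJ$ and $\ell\le D$. Then
$$
|\beta|_1-|\beta+w|_1\le2|w_W|_1-|w|_1+2|\beta_{W^c}|_1,\qquad\sum_j\big(|\beta_{j\cdot}|_2-|\beta_{j\cdot}+w_{j\cdot}|_2\big)\le\sqrt{d_0+1}\,|w|_2.
$$
Together with (\ref{eq:tails}), these bounds yield
$$
w^\top\widehat\Sigma w+\frac\kappa2|w|_1\le C\kappa\big(\sqrt{d_0D}\,|w|_2+d_0D^{1/2-s}\big).
$$
Since $w^\top\widehat\Sigma w\ge p_{\min}|w|_2^2-\kappa\epsilon_0^2$, the left side is at least $p_{\min}|w|_2^2+\kappa\epsilon_0/4$. Maximizing over $|w|_2$ gives $\epsilon_0\le Cd_0(\kappa D+D^{1/2-s})$. For $D=\kappa^{-2/(2s+1)}$ this reads $\epsilon_0\le Cd_0(\Lambda/n)^{\frac{2s-1}{4s+2}}$, which contradicts (\ref{eq:T0}) when $C_*$ is large.
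\end{proof}

\begin{lemma}\label{lem:debias}
Fix a pilot with $|\widetilde\beta_k-\beta_k|_1\le1$. Let $(\bX_i,Y_i)$, $i\le n$, be i.i.d. observations on arm $k$, where the $\bX_i$ have an arbitrary law. Suppose that some function $\xi$ satisfies
\begin{equation}\label{eq:riesz}
\mE\,\xi(\bX_1)\Psi(\bX_1)=a,\qquad\mE\,\xi(\bX_1)^2\le\sigma^2.
\end{equation}
Then, on the intersection of a likely event with $\{\sum_ie_k(\bX_i)^2\le1\}$,
$$
|z(a,\sigma)-a^\top\beta_k|\le C\sigma\sqrt{\Lambda/n},
$$
where $C$ depends only on $C_\psi$ and $C_2$.
\end{lemma}

\begin{proof}
Put $v_i^0=\xi(\bX_i)I\{|\xi(\bX_i)|\le\sigma\sqrt{n/\Lambda}\}$. The truncation changes each coordinate of the mean in (\ref{eq:riesz}) by at most $C_\psi\sigma\sqrt{\Lambda/n}$. Apply Bernstein's inequality to the $1+dL$ coordinates of $v_i^0\Psi(\bX_i)$, and to $(v_i^0)^2$. It shows that, with probability at least $1-(dT)^{-11}$, the vector $v^0$ satisfies (\ref{eq:balance}) and $|v^0|_2^2\le Cn\sigma^2$. The minimal solution $v$ then has the same two properties.

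Let $\varepsilon_i=Y_i-f_k(\bX_i)$. We have
$$
z(a,\sigma)-a^\top\beta_k=\frac1n\sum_iv_i\varepsilon_i+\frac1n\sum_iv_ie_k(\bX_i)+\Big(\frac1n\sum_iv_i\Psi(\bX_i)-a\Big)^\top(\beta_k-\widetilde\beta_k).
$$
The vector $v$ depends only on the $\bX_i$, so the first term is conditionally sub-Gaussian with variance proxy $C\sigma^2/n$. The second term is at most $C\sigma/\sqrt n$ by the Cauchy--Schwarz inequality. The third is at most $C_2\sigma\sqrt{\Lambda/n}$ by (\ref{eq:balance}).
\end{proof}

By (\ref{eq:basis}), rounding $u$ to the grid changes $g_{j,D}(u)$ by at most $CD/T^2\le C/T$. Hence, if (\ref{eq:riesz}) holds for the functionals $g_{j,D}(u)$ at all grid points, Lemma \ref{lem:debias} gives
\begin{equation}\label{eq:component}
\sup_{u\in[0,1]}|z_{j,D}(u)-g_{j,D}(u)|\le\eta_D.
\end{equation}

\subsubsection{Proof of Theorem \ref{th:upper1}}
For a level $r$ of a given epoch, define the error set
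$$
F_r=\{\bx:|\widehat f_{kr}(\bx)-f_k(\bx)|>\delta_r\text{ for some }k\in\cK_{r-1}(\bx)\}.
$$

\begin{lemma}\label{lem:level}
Outside an event of probability $CT^{-2}$, we have $S\subseteq\cJ$ at all times, and $\delta_r\mP_X(F_r)\le CHR/\tau$ for every completed level $r$ of every epoch $\tau$.
\end{lemma}

\begin{proof}
The exceptional event is that (\ref{eq:trunc}), the conclusion of Lemma \ref{lem:pilot} or one of the probability bounds below fails. Consider a slot for level $r$ and arm $k$, write $\delta=\delta_r$, and assume inductively that $S\subseteq\cJ$.

{\em Step 1: the sample.}
The recorded rounds are determined by the indicators $I\{\bX_t\in A\}$. Given the past and these indicators, $n$ and $D$ are fixed, and the recorded feature vectors are i.i.d. with law $\mP_X(\cdot\,|A)$.

Since $n_r\ge H\ge C_4\Lambda$, Chernoff's bound makes the following two statements likely. If $n<n_r$, then
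\begin{equation}\label{eq:short}
\mP_X(A)\le2n_r/\tau.
\end{equation}
If $n\ge n_r$, then also $n\ge t_r\mP_X(A)/2$. In the second case $D\ge R\delta\max\{1,\mP_X(A)/(2\delta^\alpha)\}$. In particular $D\ge R\epsilon\ge1$. Because $2s\ge1$, we obtain
\begin{equation}\label{eq:D}
\mP_X(A)D^{-2s}\le2\delta^\alpha(R\delta)^{-2s}.
\end{equation}
Steps 2--4 concern this second case.

{\em Step 2: rows outside $S$.}
Let $\mathbb U$ be the uniform law on $A$, and let $\omega\le1/\nu$ be its density with respect to $\mP_X(\cdot\,|A)$. The set $A$ depends only on the features in $S$. Under $\mathbb U$, each $x_j$ with $j\notin S$ is therefore uniform and independent of all other features. It follows that
$$
\xi(\bx')=\omega(\bx')\sum_{1\le\ell\le D}\psi_\ell(u)\psi_\ell(x_j')
$$
satisfies (\ref{eq:riesz}) for the functional $g_{j,D}(u)$, with $\sigma^2=C_\psi^2D/\nu$. Thus (\ref{eq:component}) holds for all $j\notin S$. Consequently $S^+\subseteq\cJ$, which continues the induction. Moreover, $\sup|g_{j,D}|\le2\eta_D$ for $j\notin S\cup S^+$. Hence, for all $\bx$,
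\begin{equation}\label{eq:outside}
\Big|\sum_{j\in S^+}z_{j,D}(x_j)-\sum_{j\in\cJ\setminus S}g_{j,D}(x_j)\Big|\le2d_0\eta_D.
\end{equation}

{\em Step 3: rows in $S$.}
A positive definite matrix $V$ satisfies $(V^{-1})_{ii}\ge1/V_{ii}$. Therefore
\begin{equation}\label{eq:trace}
m=\sum_i\big(1-\Gamma_{ii}((\Sigma+\Gamma)^{-1})_{ii}\big)\le\sum_i\frac{\Sigma_{ii}}{\Sigma_{ii}+\Gamma_{ii}}\le1+d_0\sum_{\ell\ge1}\min\{1,C_\psi^2(D/\ell)^{2s}\}\le Cd_0D.
\end{equation}
This holds whatever the shape of $A$. The quadratic form that defines $A^+$ has mean $m$ under $\mathbb U$, so Markov's inequality gives
\begin{equation}\label{eq:halve}
\vol(A\setminus A^+)\le\vol(A)/2.
\end{equation}

For a fixed $\bx\in A^+$ take
$$
\xi(\bx')=\omega(\bx')\Psi_S(\bx')^\top(\Sigma+\Gamma)^{-1}\Psi_S(\bx).
$$
The mean of $\xi\Psi$ under $\mP_X(\cdot\,|A)$ is $a(\bx)$, since the rows outside $S$ vanish by the independence noted in Step 2. The second moment of $\xi$ is at most $\nu^{-1}\Psi_S(\bx)^\top(\Sigma+\Gamma)^{-1}\Psi_S(\bx)\le3m/\nu$. Lemma \ref{lem:debias} and (\ref{eq:trace}) give
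\begin{equation}\label{eq:inside}
\big|z\big(a(\bx),\sqrt{3m/\nu}\big)-a(\bx)^\top\beta_k\big|\le C\sqrt{d_0D\Lambda/n}
\end{equation}
on a likely event that depends on $\bx$. By Fubini's theorem and Markov's inequality, outside an event of probability $T(dT)^{-10}$, the points of $A^+$ at which (\ref{eq:inside}) fails have $\mP_X$-measure at most $1/T$. There are at most $T$ slots, so these exceptional events are negligible as well.

The right sides of (\ref{eq:outside}) and (\ref{eq:inside}) add up to at most $Cd_0\delta\sqrt{\Lambda/H}$. This is at most $\delta/2$ when $C_4$ is large.

{\em Step 4: the bias.}
Let $\beta_S$ be the part of $\beta_k$ that corresponds to $\Psi_S$, and put $w=(\Sigma+\Gamma)^{-1}\Gamma\beta_S$. Then $\Psi_S(\bx)^\top\beta_S-a(\bx)^\top\beta_k=\Psi_S(\bx)^\top w$. Wherever (\ref{eq:inside}) holds, we thus have
$$
|\widehat f_{kr}-f_k|\le\frac\delta2+|b|+|e_k|,\qquad b(\bx)=\Psi_S(\bx)^\top w+\sum_{j\in\cJ\setminus S}\;\sum_{D<\ell\le L}\beta_{j\ell}\psi_\ell(x_j).
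$$
By (\ref{eq:basis}),
$$
w^\top\Sigma w\le\beta_S^\top\Gamma(\Sigma+\Gamma)^{-1}\Gamma\beta_S\le\beta_S^\top\Gamma\beta_S\le Cd_0D^{-2s}.
$$
The summands of $b$ are orthogonal under $\mathbb U$, so $\int b^2\,d\mathbb U\le Cd_0D^{-2s}$ by (\ref{eq:tails}). Chebyshev's inequality and (\ref{eq:D}) give
$$
\delta\,\mP_X\big(A\cap\{|b|>\delta/4\}\big)\le Cd_0\,\delta^{\alpha-1-2s}R^{-2s}\le Cd_0\,\epsilon^{1+\alpha}=Cd_0R/T.
$$
Here we used $\delta\ge\epsilon$, $\alpha<1+2s$ and $R^{-2s}=\epsilon^{2s+2}$. In addition, $\mP_X(|e_k|>\delta/4)\le CT^{-3}\epsilon^{-2}\le C/T$. So the set $A^+$ of this slot contributes at most $Cd_0R/T$ to $\delta\,\mP_X(F_r)$.

{\em Step 5: summation over the slots.}
The $KM$ slots of the level contribute at most $CMd_0R/T\le CHR/\tau$. It remains to bound the set left over for each arm after its $M$ slots. If $n\ge n_r$ in all of them, its measure is at most $p_{\max}2^{-M}\le C/T$ by (\ref{eq:halve}). Otherwise its measure is at most $2n_r/\tau$ by (\ref{eq:short}). In both cases it contributes at most $CHR/\tau$.
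\end{proof}

We now bound the regret. If $\bx\notin F_1\cup\cdots\cup F_r$, then by induction $\cK_r(\bx)$ contains all optimal arms, and its members have gaps at most $4\delta_r$. This also holds for $r=0$. If instead $i\le r$ is the first index with $\bx\in F_i$, then $\cK_r(\bx)\subseteq\cK_{i-1}(\bx)$ and the gaps are at most $4\delta_{i-1}=8\delta_i$. Hence
\begin{equation}\label{eq:gap}
\max_{k\in\cK_r(\bx)}\Delta_k(\bx)\le4\delta_rI\{\Delta(\bx)\le4\delta_r\}+8\sum_{i\le r}\delta_iI\{\bx\in F_i\}.
\end{equation}
Evaluate this at a feature vector that arrives after level $r$ has been completed. The first term has expectation at most $C\delta_r^{1+\alpha}$ by (\ref{eq:margin}). The second has expectation at most $CMHR/\tau$ by Lemma \ref{lem:level}.

{\em Recorded rounds.} In a slot of level $r$, apply (\ref{eq:gap}) with $r-1$ in place of $r$. The first term contributes at most $Ct_r\delta_r^{1+\alpha}$ over the first $t_r$ rounds, and at most $8n_r\delta_r$ over the other recorded rounds. Both quantities are at most $CHR$. The second term, summed over all $\tau$ rounds of the slot, contributes at most $CMHR$.

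{\em Default rounds.} By the definition of $r_\tau$,
$$
\delta_{r_\tau}^{1+\alpha}\le C\max(\epsilon^{1+\alpha},HR/\tau)\le CHR/\tau.
$$
By (\ref{eq:gap}), the default arm produced by epoch $\tau$ has expected regret at most $CMHR/\tau$ per round. This amounts to $CMHR$ per slot of the next epoch. The same bound is trivial for the slots of the first epoch.

There are at most $M+1$ epochs, with $KM^2$ slots each, and the pilot costs at most $2T_0$. Therefore $\Reg_T(\pi_E)\le2T_0+CM^4HR$, as claimed. \qed

\paragraph{Running time.}
In each round, either policy solves polynomially many convex programs and linear systems of size polynomial in $d$ and $T$. The only other operation is the integral that defines $\Sigma$. Outside an event of probability $CT^{-3}$, every set $A$ that receives an observation has volume at least $T^{-5}$. For any fixed $c'$, rejection sampling then yields in polynomial time, on a likely event, a positive semidefinite approximation of $\Sigma$ within $T^{-c'}$ in operator norm. Recall that $\Gamma\succeq T^{-2s}I$ and $|\Psi_S|_2^2\le CT^5$. For large $c'$, the approximation changes the mean in (\ref{eq:riesz}) by at most $1/T$ per coordinate, and the quadratic form of $\Sigma+\Gamma$ by a factor $1+o(1)$. Since $m\ge1/2$, only the constants in the proof are affected. The degree of the polynomial is large, and we make no claim of practical efficiency.

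\subsubsection{Proof of Theorem \ref{th:upper2}}
We show by induction that, outside an event of probability $CT^{-2}$, the estimates used in every epoch satisfy
\begin{equation}\label{eq:induct}
\max_k\|\widehat f_k-f_k\|_\infty<h^*/2.
\end{equation}
For the pilot, the left side is at most $C_\psi\epsilon_0+Cd_0L^{1/2-s}$. So (\ref{eq:induct}) follows from Lemma \ref{lem:pilot} with a small $\epsilon_0$, together with (\ref{eq:T0}).

Suppose that (\ref{eq:induct}) holds in an epoch of length $\tau\ge T_0$. Then the set $A_k$ on which arm $k$ is played contains $U_k$. Assumption \ref{as:cover} with $g=1$ gives $\mP_X(A_k)\ge\nu$, so it is likely that arm $k$ is played $n\ge\nu\tau/2$ times. Given the rounds in which it is played, its sample is i.i.d., with Gram matrix $V=\mE(\Psi\Psi^\top|A_k)\succeq\nu I$. For every $a$, the function $\xi=\Psi^\top V^{-1}a$ therefore satisfies (\ref{eq:riesz}) with $\sigma^2=|a|_2^2/\nu$. Hence (\ref{eq:component}) holds for all $j$ and all dyadic $D\le T$, and the intercept is estimated within $\eta_1$.

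If $j\notin\cJ$, all the intervals $I_D$ contain zero, so $\widehat g_j=0$. If $j\in\cJ$, let $g_j$ be the centred component and put
$$
b_{j,D}(u)=\max_{D'\ge D}|g_{j,D'}(u)-g_j(u)|,
$$
where $D'$ is dyadic. We claim that, for every dyadic $D\le T$,
\begin{equation}\label{eq:lepski}
|\widehat g_j(u)-g_j(u)|\le6\big(\eta_D+b_{j,D}(u)\big).
\end{equation}
Let $D_1\in[D,T]$ be the smallest dyadic value with $\eta_{D_1}\ge b_{j,D}(u)$. Then $g_j(u)\in I_{D'}$ for all $D'\ge D_1$. Thus $\widehat g_j(u)\in I_{D_1}$, and the error is at most $4\eta_{D_1}\le4\max(\eta_D,\sqrt2\,b_{j,D}(u))$. If there is no such $D_1$, then the error is at most $4b_{j,D}(u)$, because $\widehat g_j(u)$ lies in the last interval. This proves (\ref{eq:lepski}).

Sum (\ref{eq:lepski}) over the components and use (\ref{eq:tails}). For each dyadic $D\le T$ we obtain a function $b\ge0$ such that
\begin{equation}\label{eq:greedy}
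2\max_k|\widehat f_k-f_k|\le Cd_0\sqrt{D\Lambda/\tau}+b,\qquad\mE\,b(\bX)^2\le Cd_0^2D^{-2s},\qquad\|b\|_\infty\le Cd_0D^{1/2-s}.
\end{equation}
The choice $D\asymp(\tau/\Lambda)^{1/(2s)}$ bounds the sup-norm error by $Cd_0(\Lambda/\tau)^{\frac{2s-1}{4s}}$. By (\ref{eq:T0}), this gives (\ref{eq:induct}) for the next epoch.

To bound the regret, put $\mu=2s/(2+\bar\alpha)$ and use (\ref{eq:greedy}) with $D\asymp(\tau/\Lambda)^{1/(2\mu+1)}$. Let $h=Cd_0D^{-\mu}$ with a large $C$. The gap of the arm chosen at $\bx$ is at most $h+b(\bx)$. Separating the cases $b\le h$ and $b>h$ and using (\ref{eq:margin}), the expected regret per round of the next epoch is at most
$$
Ch^{1+\alpha}+2\,\mE\big[b(\bX)I\{b(\bX)>h\}\big].
$$
If $\bar\alpha=2/(2s-1)$, then $\mu=s-1/2$ and the second term vanishes. If $\bar\alpha=\alpha$, the second term is at most $2\mE b^2/h\le Cd_0D^{\mu-2s}=Cd_0D^{-\mu(1+\alpha)}$. In both cases the regret per round is at most $Cd_0^{1+\alpha}(\Lambda/\tau)^\zeta$.

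The pilot and the first epoch cost at most $4T_0$. Since $\zeta<1$, summing over the later epochs completes the proof. \qed

\subsection{Proofs of the lower bounds}
Both proofs use the uniform design and $N(0,1)$ noise. Fix a smooth function $0\le\phi\le1$, supported in $[0,1]$ and equal to one on $[1/4,3/4]$. Split an interval $[0,w]$ into $N$ intervals of length $h=w/N$, and let $\phi_i$ be $\phi$ rescaled to the $i$-th of them. For $\sigma\in\{\pm1\}^N$ and an additive function $F$ to be chosen, set
$$
f_1=0,\qquad f_2(\bx)=F(\bx)+\delta\sum_{i=1}^N\sigma_i\phi_i(x_1).
$$
We need three elementary facts.

\begin{enumerate}
\item[(a)] The $H^s$-norm of $\delta\sum_i\sigma_i\phi_i$ is at most $C\delta\sqrt w\,h^{-s}$. For integer $s$ this is a direct computation, and the general case follows by interpolation.

\item[(b)] For $a\in[0,1]$ and $\gamma>s-1/2$ in a bounded set, the $H^s[0,1]$-norm of $(u-a)_+^\gamma$ is at most $C/(\gamma-s+1/2)$. Indeed, a smooth dyadic partition of unity at $a$ splits the function into pieces with norms at most $C2^{-i(\gamma-s+1/2)}$, $i\ge0$.

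\item[(c)] For positive $a_i$, the convolution of the functions $y_+^{a_i-1}$ is a constant multiple of $y_+^{\sum a_i-1}$. If $\sum a_i\le1$, its integral over any interval of length $2t$ is at most $Ct^{\sum a_i}$.
\end{enumerate}

Fix $i$ and all signs other than $\sigma_i$. Let $P_\pm$ be the laws of the whole history for $\sigma_i=\pm1$. Let $R_i^\pm$ be the corresponding expected regrets over the rounds in which $X_{t1}$ lies in the $i$-th interval. Put
$$
B_i=\{\bx:\phi_i(x_1)=1,\ |F(\bx)|\le\delta/2\}.
$$
On $B_i$ the best arm is determined by $\sigma_i$, and the gap is at least $\delta/2$. Since $\bX_t$ is independent of the past,
\begin{equation}\label{eq:twopoint}
R_i^++R_i^-\ge\frac\delta2\,T\,\mP_X(B_i)\big(1-\mathrm{TV}(P_-,P_+)\big).
\end{equation}
The chain rule gives
\begin{equation}\label{eq:KL}
\mathrm{KL}(P_-,P_+)=2\delta^2\,\mE_-\sum_{t=1}^T\phi_i(X_{t1})^2I\{\pi_t=2\}.
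\end{equation}
If this divergence is at most $1/2$, Pinsker's inequality gives $\mathrm{TV}(P_-,P_+)\le1/2$. Finally, the regret averaged over $\sigma$ is at least the sum over $i$ of the averages of $(R_i^++R_i^-)/2$ over the remaining signs.

\subsubsection{Proof of Theorem \ref{th:lower1}}
Take $w=1/2$, $N=\lceil T^{1/((2+\alpha)s+1)}\rceil$ and $\delta=cN^{-s}$. Let $q=\lfloor\alpha s\rfloor+1$, or $q=1$ if $\alpha=1$. Define
$$
F(\bx)=g_0(x_1)-G(\bx),\qquad G(\bx)=c\sum_{j=2}^{q+1}x_j^{q/\alpha},
$$
with $G=0$ if $\alpha=0$. Here $g_0$ is a fixed smooth function of small norm that vanishes on $[0,1/2]$ and takes both signs on $(1/2,1)$. The power $q/\alpha$ either exceeds $s$ or equals one. For small $c$, facts (a) and (b) show that all components have norm at most $Q$. Also $|f_2|\le1$, and each arm is the best by a fixed margin on a fixed interval of $x_1$.

For $\alpha>0$, each summand of $G$ has density at most $Cy_+^{\alpha/q-1}$. By (c), $\sup_yP(|G-y|\le t)\le Ct^\alpha$. Conditioning on $x_1$ gives (\ref{eq:margin}) for every $\sigma$. For $\alpha=0$ there is nothing to check. So all these problems belong to $\cG(d_0,s,\alpha)$. Moreover, $P(G\le\delta/2)\ge\delta^\alpha$ when $cq\le1/2$, and hence $\mP_X(B_i)\ge\delta^\alpha/(4N)$.

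We have $F\le0$ when $x_1\le1/2$. Under $P_-$, playing arm 2 in the $i$-th interval therefore costs at least $\delta\phi_i\ge\delta\phi_i^2$. By (\ref{eq:KL}), $\mathrm{KL}(P_-,P_+)\le2\delta R_i^-$. So either $R_i^-\ge1/(4\delta)$, or the divergence is at most $1/2$ and (\ref{eq:twopoint}) gives $R_i^++R_i^-\ge T\delta^{1+\alpha}/(16N)$. The average regret is thus at least
$$
\frac1{32}\min\Big(\frac N\delta,\;T\delta^{1+\alpha}\Big).
$$
Both terms in the minimum are of order $T^{\frac{s+1}{(2+\alpha)s+1}}$. \qed

\subsubsection{Proof of Theorem \ref{th:lower2}} \label{sec:pl2}
In this proof put
$$
\epsilon=T^{-\frac{2s}{4s+2+\bar\alpha}},\qquad\delta=c\epsilon,\qquad w=\epsilon^{\bar\alpha},\qquad N=\big\lceil\epsilon^{\bar\alpha-\frac{2+\bar\alpha}{2s}}\big\rceil.
$$
The exponent in $N$ is nonpositive because $\bar\alpha\le2/(2s-1)$. Hence $h$ lies between $\frac12\epsilon^{(2+\bar\alpha)/(2s)}$ and $\epsilon^{(2+\bar\alpha)/(2s)}$. For small $c$, the norm in (a) is then at most $Q/2$, and (\ref{eq:KL}) is at most $2\delta^2Th\le2c^2\le1/2$.

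For $\alpha>0$, let $q=\lfloor\alpha s\rfloor+1$ and define $\alpha_1$, $c_T$ and $a$ by
$$
\frac1{\alpha_1}=\frac1{\bar\alpha}+\frac1{\ln T},\qquad c_T=\frac c{\ln T},\qquad a^q=\delta^{\alpha-\alpha_1}c_T^{\alpha_1}.
$$
Set
$$
G(\bx)=c_Tx_1^{1/\alpha_1}+c\sum_{j=2}^{q+1}(x_j-a)_+^{q/\alpha}.
$$
For $\alpha=0$ take $q=1$ and $G=0$. Let $v$ be a fixed smooth function of small norm, with $|v|\le c_1$, that equals $-c_1$, $0$ and $c_1$ on three intervals. Choose $c$ small relative to $c_1$ and take
$$
F(\bx)=G(\bx)+\delta x_{q+2}+V(\bx),\qquad V(\bx)=v(x_{q+3})+v(x_{q+4})+v(x_{q+5}).
$$
We have $1/\alpha_1-s+1/2\ge1/\ln T$ and $q/\alpha>s$. By (a) and (b), all components have norm at most $Q$. Also $|f_2-V|\le c_1/2$ and $|f_2|\le1$.

{\em Coverage.}
Take $h^*=c_1/2$. The set $U_2$ contains the three boxes on which two of the three features of $V$ lie in the interval where $v=c_1$, while all other features are unrestricted. Let $g=g_0+\sum_jg_j(x_j)$, with a constant $g_0$ and centred $g_j$. On each box the features are independent. The integral of $g^2$ over the box is therefore at least its volume times the sum of $\|g_j\|_2^2$ over the unrestricted features. Every feature is unrestricted in some box, so $\sum_j\|g_j\|_2^2\le C\int_{U_2}g^2$. Furthermore,
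$$
g_0^2\,\vol(U_2)\le2\int_{U_2}g^2+2\sum_j\|g_j\|_2^2.
$$
The same argument applies to $U_1$. This proves Assumption \ref{as:cover} with a constant $\nu$ that does not depend on $d$ or $T$.

{\em Margin.}
Let $\alpha>0$. We first show that
\begin{equation}\label{eq:conc}
\sup_yP(|G-y|\le t)\le Ct^\alpha\quad\text{for }t\ge\delta.
\end{equation}
For every $\theta\in(0,1]$, the first summand of $G$ has density at most $y^{-1}(y/c_T)^{\theta\alpha_1}$ on $y>0$. Each of the other $q$ summands has an atom of mass $a$ at zero, and otherwise has density at most $Cy_+^{\alpha/q-1}$. The event that none of them is at its atom contributes at most $Ct^\alpha$, by (c) applied to these $q$ summands. For the event that exactly $i\ge1$ of them are at the atom, take $\theta=i/q$. Since $\theta\alpha_1+(1-\theta)\alpha\le1$, fact (c) bounds its contribution by
$$
Ca^i(t/c_T)^{\theta\alpha_1}t^{(1-\theta)\alpha}=C\big(\delta^{\alpha-\alpha_1}t^{\alpha_1}\big)^\theta\,t^{(1-\theta)\alpha}\le Ct^\alpha.
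$$
The constants are uniform for large $T$ because $\alpha_1\to\bar\alpha>0$. This proves (\ref{eq:conc}).

The variables $G$ and $V$ are independent. For $t\ge\delta$ we therefore have $P(|f_2|\le t)\le P(|G+V|\le3t)\le Ct^\alpha$. For $t<\delta$, integrating first over $x_{q+2}$ gives
$$
P(|f_2|\le t)\le\frac{2t}\delta\,P(|G+V|\le3\delta)\le Ct\delta^{\alpha-1}\le Ct^\alpha.
$$
Hence all these problems belong to $\cG^*(d_0,s,\alpha)$.

{\em Regret.}
Let $\alpha>0$. For $x_1\le w$ and large $T$, the first summand of $G$ is at most $c_T\epsilon\le\delta/4$. So $B_i$ contains all points with $\phi_i(x_1)=1$, $x_2,\ldots,x_{q+1}\le a$, $x_{q+2}\le1/4$ and $V=0$. Since $0\le\bar\alpha-\alpha_1\le1/\ln T$ and $\epsilon\ge1/T$, we have $\epsilon^{\bar\alpha-\alpha_1}\ge1/e$. Therefore
$$
\sum_i\mP_X(B_i)\ge c'wa^q\ge c''\epsilon^\alpha/\ln T.
$$
For $\alpha=0$ the sum is bounded below by a constant. By (\ref{eq:twopoint}), the average regret is at least a constant multiple of $T\epsilon^{1+\alpha}/\ln T=T^{1-\zeta}/\ln T$. \qed

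\end{document}
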